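\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sum}{\mathsf S}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathcal L}
\newcommand{\bydef}{\stackrel{\mbox{\tiny def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{ELSV and Kontsevich formulas for non-orientable surfaces}
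\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an ELSV formula for twisted Hurwitz numbers, and for their
deformation with an arbitrary Jack parameter. It expresses the count
of surfaces of a given Euler characteristic as a regularized sum, over
all genera, of Hodge integrals on moduli spaces of complex curves. By
a scaling limit we then extend Kontsevich's formula from ribbon graphs
to graphs on arbitrary closed surfaces. In the orientable
specialization both sums collapse to one term and the classical
formulas are recovered.
\end{abstract}

\maketitle

\section*{Introduction}

Two formulas tie the enumeration of oriented surfaces to intersection
theory on the moduli space $\Mbar_{g,s}$ of stable curves. The ELSV
formula \cite{ELSV} writes Hurwitz numbers as Hodge integrals.
Kontsevich's formula \cite{Kon} equates a sum over trivalent ribbon
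graphs with a generating function of integrals of $\psi$-classes. In
this paper we extend both to surfaces that need not be orientable.

The non-orientable counterparts of Hurwitz numbers are the {\em
twisted Hurwitz numbers} of Yu.\,Burman and R.\,Fesler \cite{BF}. Fix
a partition $\mu=(\mu_1,\dots,\mu_s)$ of $n$. These numbers count,
with the factor $1/n!$, the ways to attach $m$ ribbons to $n$ disks,
each with a marked boundary point, so that the resulting boundary
circles carry $\mu_1,\dots,\mu_s$ marked points. Let
$h^{\sim,\circ}_{m,\mu}$ be the contribution of connected surfaces.
Capping off the boundary gives a closed surface of Euler
characteristic $2-e$, where
\begin{equation}\label{Eq:RH}
e=m-n-s+2
\end{equation}
is the {\em Euler genus}.

These numbers belong to a family studied by G.\,Chapuy and
M.\,Do\l\k{e}ga \cite{CD}. Let $\alpha\ge1$, $b\bydef\alpha-1$,
$\partial_k\bydef\partial/\partial p_k$, and
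\begin{equation}\label{Eq:D}
\begin{gathered}
D_0\bydef\frac12\sum_{i,j\ge1}\bigl((i+j)p_ip_j\partial_{i+j}
+\alpha\,ij\,p_{i+j}\partial_i\partial_j\bigr),\\
D\bydef D_0+\frac b2\sum_{k\ge1}k(k-1)p_k\partial_k .
\end{gathered}
\end{equation}
The connected {\em $b$-Hurwitz numbers} $H_{m,\mu}$ are defined by
\begin{equation}\label{Eq:DefH}
\alpha\log\bigl(\exp(\beta D)\exp(p_1/\alpha)\bigr)
=\sum_{m,\mu}H_{m,\mu}\frac{\beta^m}{m!}p_\mu .
\end{equation}
For $\alpha=1$ they are the classical Hurwitz numbers. For $\alpha=2$
the twisted cut-and-join equation of \cite{BF} gives
$h^{\sim,\circ}_{m,\mu}=2^{m+n-1}H_{m,\mu}$.

Our formulas have two ingredients. The first is a cohomology class of
complex degree $2g-e$ on $\Mbar_{g,s}$, built from the Chern classes
$\lambda_i$ of the Hodge bundle:
\begin{equation}\label{Eq:DefC}
C_{g,e}\bydef\sum_{i+j=e}(-1)^{g-i}\alpha^i\lambda_{g-i}\lambda_{g-j}.
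\end{equation}
For instance, the projective plane corresponds to
$C_{g,1}=(-1)^{g-1}b\,\lambda_g\lambda_{g-1}$. The second is a
Borel-type rule for summing a sequence $a_g$ over the genus:
\begin{equation}\label{Eq:DefS}
\Sum_e\,a_g\bydef\lim_{x\to+\infty}\frac{(e+1)!}{x^{e+1}}
\sum_{g\ge0}a_g\frac{x^{2g+1}}{(2g+1)!}.
\end{equation}

Put
\begin{equation}\label{Eq:DefP}
P_{g,e}(\mu)\bydef\int_{\Mbar_{g,s}}
\frac{C_{g,e}\,(1-\lambda_1+\dots+(-1)^g\lambda_g)}
{(1-\mu_1\psi_1)\cdots(1-\mu_s\psi_s)}.
\end{equation}
The first main result (Theorem \ref{Th:ELSV}) is the {\em twisted ELSV
formula}
\begin{equation}\label{Eq:ELSV}
H_{m,\mu}=\frac{m!}{\#\Aut\mu}\prod_{i=1}^s\frac{\mu_i^{\mu_i}}{\mu_i!}
\;\sum_{j=0}^{e}\frac{(-bn/2)^j}{j!}\;\Sum_{e-j}\,P_{g,e-j}(\mu).
\end{equation}
Here the series in \eqref{Eq:DefS} converges for all $x$. If
$\alpha=1$ then Mumford's relation says that $C_{g,e}$ equals $1$ for
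$e=2g$ and $0$ otherwise, so \eqref{Eq:ELSV} becomes the formula of
\cite{ELSV}.

Call a {\em M\"obius graph} of type $(e,s)$ a trivalent graph embedded
in a closed connected surface of Euler genus $e$, orientable or not,
whose complement consists of $s$ numbered disks. These graphs index
the top cells of the moduli spaces of Riemann and Klein surfaces with
marked points \cite{GHJ}. Attach a variable $\zeta_i>0$ to the $i$-th
face. The second main result (Theorem \ref{Th:Kon}) is the {\em
twisted Kontsevich formula}: for $e+s\ge3$ and $\alpha=2$,
\begin{multline}\label{Eq:Kon}
\sum_{\Gamma}\frac{2^{e+s-1}}{\#\Aut\Gamma}
\prod_{\text{edges}}\frac1{\zeta_i+\zeta_j}\\
=\Sum_e\sum_{d_1,\dots,d_s\ge0}\;
\int_{\Mbar_{g,s}}C_{g,e}\,\psi_1^{d_1}\cdots\psi_s^{d_s}
\prod_{i=1}^s\frac{(2d_i-1)!!}{\zeta_i^{2d_i+1}} .
\end{multline}
On the left $\Gamma$ runs over M\"obius graphs of type $(e,s)$, and
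$i,j$ are the faces on the two sides of an edge. Automorphisms
preserve the numbers of the faces and may reverse local orientations.
On the right the series in \eqref{Eq:DefS} is continued analytically
along the real axis. Theorem \ref{Th:Kon} treats all $\alpha\ge1$, the
left-hand side being replaced by the scaling limit of $b$-Hurwitz
numbers.

The paper has three sections. The first one puts weights into the
cut-and-join equation and studies the summation rule. The second one
matches a special choice of the weights with Hodge integrals and
proves \eqref{Eq:ELSV}. The third one shows that the summation over
the genus commutes with the limit of large $\mu$ and proves
\eqref{Eq:Kon}. It also shows that the regularized sums in
\eqref{Eq:ELSV} cannot be replaced by finite sums of integrals of the
same kind (Corollary \ref{Cr:NoPoly}).

Twisted and $b$-Hurwitz numbers have been described in terms of real
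curves \cite{BF2,CD}, tropical covers \cite{FHKM,HM} and Hilbert
schemes \cite{Moz}. Refined topological recursion was established for
certain rational weights in \cite{CDO}, and lattice points in the
moduli space of Klein surfaces were counted in \cite{CGGO}. We know of
no earlier expression for the left-hand sides of \eqref{Eq:ELSV} and
\eqref{Eq:Kon} of the present kind. The geometric input is not new.
The operator $M(u)$ of Section \ref{Sec:Hodge} is, up to normalization
and a scalar term, that of J.\,Bryan and R.\,Pandharipande \cite{BP}.
A.\,Okounkov and R.\,Pandharipande found it in the quantum cohomology
of the Hilbert scheme, where it deforms the Laplace--Beltrami operator
\cite{OP2}, and related its differential equation to triple Hodge
integrals \cite{OP3}. Propositions \ref{Pp:Rubber} and \ref{Pp:Hodge}
recast these results; we derive them in the form we need. The passage
from the ELSV formula to Kontsevich's formula in the oriented case is
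due to \cite{OP1}. There it involves a single polynomial, whereas here
infinitely many genera have to be controlled at once.

\section{Cut-and-join: a weighted model for twisted Hurwitz numbers}
\label{Sec:Weights}

\subsection{General definitions}

A {\em weight} is a continuous function $\phi:(0,\infty)\to[0,\infty)$
integrable near $0$. Let $Z^\phi(t,p)$, $0\le t\le1$, be the solution
of
\begin{equation}\label{Eq:Z}
\frac{\partial Z^\phi}{\partial t}
=\Bigl(D_0+\frac b2\sum_k\phi\bigl(k(1-t)\bigr)k^2p_k\partial_k\Bigr)Z^\phi,
\qquad Z^\phi(0,p)=\exp(p_1/\alpha).
\end{equation}
Then $F=F^\phi\bydef\alpha\log Z^\phi$ has initial value $p_1$ and
satisfies
\begin{multline}\label{Eq:F}
\frac{\partial F}{\partial t}=\frac12\sum_{i,j}\Bigl((i+j)p_ip_j\partial_{i+j}F
+ij\,p_{i+j}(\alpha\,\partial_i\partial_jF+\partial_iF\,\partial_jF)\Bigr)\\
+\frac b2\sum_k\phi\bigl(k(1-t)\bigr)k^2p_k\partial_kF .
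\end{multline}

Solve \eqref{Eq:F} by iteration. The coefficient of $p_\mu$ is a sum,
with nonnegative coefficients, of iterated integrals, with one
integration for every use of a term on the right. Call a use of the
last term a {\em twist}. If an integral contains $j$ twists and $h$
uses of the term $\alpha\,\partial_i\partial_jF$, assign to it the
Euler genus $e=2h+j$. By induction the number $m$ of integrations is
related to $e$ by \eqref{Eq:RH}, so only finitely many integrals have
given $e$ and $\mu$. Denote by $F_e^\phi$ the part of $F^\phi$ of Euler
genus $e$.

A twist with index $k$ at the time $t$ contributes the factor
$\phi(\xi)$, where $\xi=k(1-t)$. Let
\[
\Xi_e\bydef\bigsqcup_{0\le j\le e,\ j\equiv e\ (2)}(0,\infty)^j
\]
and write $|\xi|\bydef\sum\xi_i$ for $\xi\in\Xi_e$. Push every iterated
integral forward to $\Xi_e$ by recording the numbers $\xi$ of its
twists. This proves

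\begin{proposition}\label{Pp:Measure}
For all $e$ and $\mu$ there is a finite nonnegative measure
$\nu_{e,\mu}$ on $\Xi_e$, with bounded support, such that for every
weight $\phi$
\[
\partial_{\mu_1}\cdots\partial_{\mu_s}F_e^\phi(1,p)\big|_{p=0}
=\int_{\Xi_e}\prod_i\phi(\xi_i)\,d\nu_{e,\mu}(\xi).
\]
\end{proposition}

\begin{corollary}\label{Cr:Mass}
$\displaystyle H_{m,\mu}=\frac{m!}{\#\Aut\mu}\sum_{j=0}^e
\frac{(-bn/2)^j}{j!}\,\nu_{e-j,\mu}(\Xi_{e-j})$.
\end{corollary}

\begin{proof}
For $\phi=1$ the operator in \eqref{Eq:Z} is $D+\frac b2\sum
kp_k\partial_k$. The second summand commutes with $D$ and generates a
rescaling of the variables $p_k$. Hence the coefficient of $p_\mu$ in
\eqref{Eq:DefH} at $\beta=t$ is that in $F^1(t,p)$ multiplied by
$\exp(-bnt/2)$. Now compare the coefficients of $t^m$.
\end{proof}

\subsection{Summation over the genus}

\begin{definition}
A sequence $(a_g)_{g\ge0}$ is {\em $e$-summable} if the series
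$\widehat a(x)\bydef\sum_ga_gx^{2g+1}/(2g+1)!$ converges near $0$,
continues analytically along $[0,\infty)$, and the limit
$\Sum_e\,a_g\bydef\lim_{x\to+\infty}(e+1)!\,x^{-e-1}\widehat a(x)$
exists.
\end{definition}

The weight relevant to Hodge integrals is
\[
\LL(z)\bydef\coth\frac z2-\frac2z=2\sum_{g\ge1}\frac{B_{2g}}{(2g)!}z^{2g-1}
=\frac z6-\frac{z^3}{360}+\dots,
\]
where $B_{2g}$ are the Bernoulli numbers. For $\xi\in\Xi_e$ write
\[
\ell_\xi(u)\bydef\prod_i\LL(u\xi_i)=\sum_gl_g(\xi)\,u^{2g-e}.
\]
On every component of $\Xi_e$ the function $l_g$ is a homogeneous
polynomial of degree $2g-e$.

\begin{lemma}\label{Lm:Sum}
Let $\nu$ be a nonnegative measure on $\Xi_e$ with
$\int\exp(c|\xi|)\,d\nu<\infty$ for some $c>0$. Then the sequence
$a_g=\int l_g\,d\nu$ is $e$-summable, $\widehat a$ is holomorphic in the
strip $|\im x|<c$, and $\Sum_e\,a_g=\nu(\Xi_e)$.
\end{lemma}

\begin{proof}
The function $\LL$ is bounded in the unit disk, and $|\coth(z/2)|\le
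1+2/|\re z|$. So $|\LL(z)|\le C|z|/|\re z|$ off the imaginary axis.
Since $\ell_\xi$ has at most $e$ factors,
\begin{equation}\label{Eq:LBound}
|\ell_\xi(1/\sigma)|\le C\bigl(|\sigma|/|\re\sigma|\bigr)^e
\end{equation}
with $C$ independent of $\xi$. All singularities of $\ell_\xi(1/\sigma)$
lie on the imaginary segment $|\sigma|\le|\xi|/2\pi$. For any contour
around this segment,
\[
\widehat l_\xi(x)\bydef\sum_gl_g(\xi)\frac{x^{2g+1}}{(2g+1)!}
=\frac1{2\pi i}\oint\exp(x\sigma)\,\sigma^{-e-2}\ell_\xi(1/\sigma)\,d\sigma .
\]
Take the rectangle with the vertices $\pm1\pm i(1+|\xi|)$. On its
horizontal sides $\ell_\xi(1/\sigma)$ is bounded, and on its vertical
sides \eqref{Eq:LBound} applies. This gives
\[
|\widehat l_\xi(x)|\le C\exp\bigl(|\re x|+(1+|\xi|)|\im x|\bigr).
\]
Therefore $\int\widehat l_\xi\,d\nu$ is holomorphic for $|\im x|<c$, and
its Taylor series is $\widehat a$.

For $x>0$ open the contour into the line $\re\sigma=1/x$ and rescale:
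\[
x^{-e-1}\widehat a(x)=\frac1{2\pi i}\int_{\Xi_e}\int_{\re\sigma=1}
\exp(\sigma)\,\sigma^{-e-2}\ell_\xi(x/\sigma)\,d\sigma\,d\nu(\xi).
\]
By \eqref{Eq:LBound} the integrand is at most $C|\sigma|^{-2}$ in
absolute value. All $\xi_i$ are strictly positive, so
$\ell_\xi(x/\sigma)\to1$ as $x\to+\infty$. By dominated convergence the
limit is $\nu(\Xi_e)/(e+1)!$.
\end{proof}

\section{Hodge model and twisted ELSV formula}\label{Sec:Hodge}

\subsection{Geometric preliminaries}

For a family of nodal curves $\Sigma$, possibly disconnected, put
\[
\Theta\bydef\alpha^{-\chi(\mathcal O_\Sigma)}
\Bigl(\sum_iu^i\lambda_i\Bigr)\Bigl(\sum_i(-u/\alpha)^i\lambda_i\Bigr).
\]
This class is multiplicative under disjoint unions. It gets multiplied
by $\alpha$ when two points are glued into a node, because the total
Chern class of the Hodge bundle does not change. For connected curves
of genus $g$ one has $\alpha\Theta=\sum_eu^{2g-e}C_{g,e}$. Since
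$\lambda_g^2=0$ for $g>0$,
\begin{equation}\label{Eq:Deg}
\text{$\Theta$ has no terms of degree greater than $\max(2g-1,0)$}.
\end{equation}

We use stable relative maps to the non-rigid (``rubber'') line
$(\mathbb P^1,0,\infty)$, with profiles $\mu$ over $0$ and $\rho$ over
$\infty$. Domains may be disconnected but have no contracted connected
components, and relative points are not numbered. The virtual
dimension is $r-1$, where $r=\ell(\mu)+\ell(\rho)-2\chi(\mathcal
O_\Sigma)$ and $\ell$ is the number of parts. Let $\psi_0$ be the
cotangent class of the target at $0$. Let
$\langle\mu\mid\psi_0^{m-1}\mid\rho\rangle$ be the virtual integral of
$\Theta\psi_0^{m-1}$, summed over all $r\ge1$. The term with a given $r$
is proportional to $u^{r-m}$.

Put $\mathfrak z_\rho\bydef\alpha^{\ell(\rho)}\#\Aut\rho\prod\rho_i$, and
define operators by $R_0=1$ and
\[
R_m\,p_\rho\bydef\mathfrak z_\rho\sum_\mu
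\langle\mu\mid\psi_0^{m-1}\mid\rho\rangle\,p_\mu,\qquad m\ge1.
\]
Let $R_m^*$ be the adjoint of $R_m$ for the scalar product
$(p_\mu,p_\rho)=\mathfrak z_\rho\delta_{\mu\rho}$. We need the following
known facts.

\begin{enumerate}
\item\label{It:Dil} (dilaton equation, \cite[\S1.5]{MP}) Adding a
  marked point on the domain and inserting its cotangent class
  multiplies a rubber integral by $r$.

\item\label{It:TRR} (splitting, \cite[\S1.5]{MP}) In the presence of a
  marked point, $\psi_0$ is the divisor where the target breaks in two
  and the marked point lies over the part containing $\infty$. The
  virtual class of this divisor is the sum, over the profiles $\kappa$
  at the break, of the products of two rubber classes, with the factor
  $\#\Aut\kappa\prod\kappa_i$. With $\Theta$ inserted the factor becomes
  $\mathfrak z_\kappa$.

\item\label{It:Val} (two-point integral, \cite[\S6]{BP}, see also
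  \cite{BR}) The virtual integral of $\lambda_g\lambda_{g-1}$ over
  connected rubber maps of genus $g\ge1$ with $\mu=\rho=(k)$ equals
  $k^{2g}|B_{2g}|/(2g\,(2g)!)$.

\item\label{It:Loc} (localization, \cite{GV,LLZ}) Consider stable maps
  to the rigid $\mathbb P^1$ relative to $\infty$, and the torus action
  with the tangent weight $1/\beta$ at $0$. The generating function of
  equivariant integrals of $\Theta$, with $p_\rho$ recording the profile
  over $\infty$, equals $\sum_{m\ge0}(-\beta)^mR_m^*\,\mathcal V$, where
  \[
  \alpha\log\mathcal V=\sum_{\mu,g,e}\frac{\beta^{n+s+e-2}p_\mu}{\#\Aut\mu}
  \prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}\;u^{2g-e}P_{g,e}(\mu).
  \]
\end{enumerate}

In (\ref{It:Loc}), $\mathcal V$ is the usual ELSV contribution of the
maps with undegenerate target, with $\Theta$ inserted. The operators
come from the factor $1/(-\beta^{-1}-\psi_0)$ attached to the
degenerations at $\infty$. The unstable terms are the usual ones,
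$P_{0,0}(k)=k^{-2}$ and $P_{0,0}(k,l)=(k+l)^{-1}$, and $P_{0,e}=0$ for
$e>0$.

\subsection{Rubber cut-and-join operator}

Denote
\[
M(u)\bydef D_0+\frac b2\sum_k\LL(ku)\,k^2p_k\partial_k .
\]
This operator is self-adjoint.

\begin{proposition}\label{Pp:Rubber}
$\displaystyle R_m=\int_{0<\theta_1<\dots<\theta_m<1}
M(u\theta_1)\cdots M(u\theta_m)\,d\theta$.
\end{proposition}

\begin{proof}
Compute $R_1$ first. A connected component of genus $g$ with $q$
relative points contributes $r'=2g-2+q$ to $r$. If $r'=0$, it is a
trivial cylinder, which acts as the identity. Otherwise, by
\eqref{Eq:Deg}, its class $\Theta$ has degree at most $r'-1$, with
equality only if $(g,q)=(0,3)$, or $g\ge1$ and $q=2$. To reach the
degree $r-1$ there must be exactly one nontrivial component, and it
must be of one of these two kinds.

The components with $(g,q)=(0,3)$ have one simple ramification point
and give $D_0$. By (\ref{It:Val}) and the formula for $C_{g,1}$, the
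others give
\[
b\sum_kk^2p_k\partial_k\sum_{g\ge1}\frac{B_{2g}\,(ku)^{2g-1}}{2g\,(2g)!}.
\]
Hence $(1+u\partial_u)R_1=M(u)$.

The operator $m+u\partial_u$ multiplies every term of $R_m$ by its $r$.
By (\ref{It:Dil}) this amounts to inserting a marked point with its
cotangent class. For $m\ge2$ replace one factor $\psi_0$ by the divisor
of (\ref{It:TRR}), and then use (\ref{It:Dil}) again to remove the
marked point. A part consisting of trivial cylinders and the marked
point has dimension $0$ and does not contribute. We obtain
\[
(m+u\partial_u)R_m=R_{m-1}\,(1+u\partial_u)R_1=R_{m-1}M(u).
\]
Equivalently, $\partial_u(u^mR_m)=u^{m-1}R_{m-1}M(u)$. The proposition
follows by integration and induction.
\end{proof}

\begin{proposition}\label{Pp:Hodge}
For all $g$, $e$ and $\mu$,
\[
\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}\;P_{g,e}(\mu)=\int_{\Xi_e}l_g\,d\nu_{e,\mu}.
\]
\end{proposition}

\begin{proof}
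Consider the integrals in (\ref{It:Loc}). A connected component of
genus $g$ and degree $d$ with $q$ points over $\infty$ contributes
$2g-2+d+q$ to the virtual dimension. By \eqref{Eq:Deg} this exceeds
the degree of its class $\Theta$ unless $g=0$ and $d=q=1$. The moduli
spaces are proper, so all other components make the integral vanish.
Thus
\begin{equation}\label{Eq:Cap}
\sum_m(-\beta)^mR_m^*\,\mathcal V=\exp(p_1/\alpha).
\end{equation}

Define operators $U(\theta)$ and $U_*(\theta)$ by $U(0)=U_*(0)=1$ and
\[
U'=\beta\,U\,M(u\theta),\qquad U_*'=-\beta\,M(u\theta)\,U_* .
\]
Then $(UU_*)'=0$. By Proposition \ref{Pp:Rubber} the operator in
\eqref{Eq:Cap} is $U_*(1)$, so
\[
\mathcal V=U(1)\exp(p_1/\alpha)=\sum_m\beta^mR_m\exp(p_1/\alpha).
\]
After the substitution $t=1-\theta$ this is the iterative solution of
\eqref{Eq:Z} at $t=1$ for the weight $\phi(\xi)=\LL(u\xi)$, with
$\beta$ counting the integrations. Take the logarithm, apply
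Proposition \ref{Pp:Measure}, and compare the coefficients of
$\beta^{n+s+e-2}u^{2g-e}p_\mu$.
\end{proof}

\subsection{Explicit formulas}

\begin{theorem}\label{Th:ELSV}
For all $e$ and $\mu$ the series $\sum_gP_{g,e}(\mu)x^{2g+1}/(2g+1)!$ is
an entire function, the sequence $P_{g,e}(\mu)$ is $e$-summable, and
\begin{equation}\label{Eq:MassHodge}
\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}\;\Sum_e\,P_{g,e}(\mu)=\nu_{e,\mu}(\Xi_e).
\end{equation}
The $b$-Hurwitz numbers are given by \eqref{Eq:ELSV}. In particular,
$h^{\sim,\circ}_{m,\mu}$ is $2^{m+n-1}$ times the right-hand side of
\eqref{Eq:ELSV} at $\alpha=2$.
\end{theorem}

\begin{proof}
The measure $\nu_{e,\mu}$ has bounded support, so Lemma \ref{Lm:Sum}
applies to it with every $c$. Combine it with Proposition
\ref{Pp:Hodge} and Corollary \ref{Cr:Mass}.
\end{proof}

Both $H_{m,\mu}$ and $P_{g,e}(\mu)$ are polynomials in $\alpha$ of degree
at most $e$, and $\Sum_e$ is linear. So \eqref{Eq:ELSV} extends to all
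complex $\alpha$ by interpolation.

\begin{example}
Let $\mu=(2)$ and $e=1$, so that $m=2$ and the surface is a M\"obius
band. Proposition \ref{Pp:Hodge} reads
\[
\sum_gu^{2g-1}P_{g,1}(2)=\frac b4\int_{0<\theta_1<\theta_2<1}
\bigl(2\LL(2u\theta_1)+\LL(u\theta_2)\bigr)d\theta
=\frac{bu}{24}-\frac{bu^3}{1440}+\dots
\]
This agrees with $\int_{\Mbar_{1,1}}\lambda_1=\frac1{24}$ and
$\int_{\Mbar_{2,1}}\lambda_1\lambda_2\psi_1=\frac1{2880}$. Replacing
$\LL$ by $1$ gives $\Sum_1P_{g,1}(2)=3b/8$. Since $P_{0,0}(2)=1/4$,
formula \eqref{Eq:ELSV} yields $H_{2,(2)}=4(3b/8-b/4)=b/2$. So
$h^{\sim,\circ}_{2,(2)}=4$, the value found by direct counting in
\cite{BF}.
\end{example}

\section{Asymptotic model: twisted Kontsevich formula}

Throughout this section $\chi\bydef e+s-2$.

\subsection{Estimates near the critical point}

Put $\D_i\bydef X_i\,\partial/\partial X_i$ and
\[
F^\phi_{e,s}(t;X_1,\dots,X_s)\bydef\sum_{\mu_1,\dots,\mu_s\ge1}
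\partial_{\mu_1}\cdots\partial_{\mu_s}F^\phi_e(t,p)\big|_{p=0}\,
X_1^{\mu_1}\cdots X_s^{\mu_s}.
\]
These series have nonnegative coefficients. For $e=0$ they depend
neither on $\phi$ nor on $\alpha$ and are classical. Let $y(t,X)=\sum_k
(kt)^{k-1}X^k/k!$, so that $X=y\exp(-ty)$, and let $y_i=y(t,X_i)$. Then
\cite{GJV}
\begin{equation}\label{Eq:Unstable}
\D F_{0,1}=y,\qquad F_{0,2}=\log\frac{y_1-y_2}{X_1-X_2}-ty_1-ty_2 .
\end{equation}

For $\chi\ge0$, equation \eqref{Eq:F} takes the form
\begin{equation}\label{Eq:Sym}
\Bigl(\frac\partial{\partial t}-\sum_iy_i\D_i\Bigr)F_{e,s}=Q_{e,s},
\end{equation}
where
\begin{align*}
Q_{e,s}={}&\sum_{i<j}\frac{X_j\,\D_iF_{e,s-1}(X_{\widehat\jmath})
-X_i\,\D_jF_{e,s-1}(X_{\widehat\imath})}{X_i-X_j}\\
&+\frac\alpha2\sum_i(\D_1\D_2F_{e-2,s+1})(X_i,X_i,X_{\widehat\imath})
+\frac b2\sum_i\phi\bigl((1-t)\D_i\bigr)\D_i^2F_{e-1,s}\\
&+\frac12\sum_i{\sum}'\,\D_iF_{e',|I|+1}(X_i,X_I)\;\D_iF_{e'',|J|+1}(X_i,X_J).
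\end{align*}
A hat marks an omitted variable. The primed sum is over $e'+e''=e$ and
$I\sqcup J=\{1,\dots,s\}\setminus\{i\}$, without the terms containing
$F_{0,1}$. The $y_i$ are constant along the characteristics of
\eqref{Eq:Sym}, so
\begin{equation}\label{Eq:Duhamel}
F_{e,s}(t;X)=\int_0^tQ_{e,s}(t';X')\,dt',\qquad
X_i'=X_i\exp\bigl((t-t')y_i\bigr).
\end{equation}
All series in \eqref{Eq:Duhamel} have nonnegative coefficients, so it
may be evaluated at positive $X_i$ before convergence is known.

The next lemma controls both very large and very small values of the
twist variables $\xi$.

\begin{lemma}\label{Lm:Tight}
Let $\phi(\xi)=\exp(\eta\xi)\bigl(1+(\eta\xi)^{-1/2}\bigr)$. For every
$(e,s)$ with $\chi\ge1$ there are constants $l$ and $C$ such that, for
all small $\eta>0$,
\[
F^\phi_{e,s}(1;X,\dots,X)\le C\eta^{-3\chi}
\qquad\text{at }X=y\exp(-y),\quad y=1-l\eta .
\]
\end{lemma}

\begin{proof}
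Put $\theta=1-t$ and $\delta=\theta+\eta$. Below, constants do not
depend on $t$ or $\eta$. For a series $f(t;X_1,\dots)$ with nonnegative
coefficients and an integer $l\ge1$, let $[f]_l$ be its value at the
point where all $y_i=1-l\eta$. At this point
\begin{equation}\label{Eq:Delta}
\delta/2\le1-ty\le l\delta .
\end{equation}
Since $\partial\log X/\partial y=1/y-t\ge\delta$ for $y\le1-\eta$, passing
from $l+1$ to $l$ increases $\log X$ by at least $\eta\delta$.
Therefore, for $a>0$,
\begin{equation}\label{Eq:Cauchy}
[\exp(\eta\theta\D_i)f]_{l+1}\le[f]_l,\qquad
[\D_i^af]_{l+1}\le C(\eta\delta)^{-a}[f]_l .
\end{equation}

We prove by induction on $\chi$ that, for a suitable $l=l(\chi)$ and all
$t\in[0,1]$,
\begin{align}
[\D_1F_{e,s}]_l&\le C\eta^{-3\chi}(\eta\delta)^{-1}&&(\chi\ge0),\label{Eq:IndD}\\
[F_{e,s}]_l&\le C\eta^{-3\chi}&&(\chi\ge1).\label{Eq:IndF}
\end{align}

Let $\chi=0$. On the diagonal $\D_1F_{0,2}=\frac12(ty)^2(1-ty)^{-2}$,
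which gives \eqref{Eq:IndD} for $(e,s)=(0,2)$. For $(e,s)=(1,1)$ note
that
\[
\D^2F_{0,1}=\frac y{1-ty},\qquad\D^3F_{0,1}=\frac y{(1-ty)^3},
\]
whence $\D^{5/2}F_{0,1}\le y(1-ty)^{-2}$ by the Cauchy--Schwarz
inequality. By \eqref{Eq:Delta} and \eqref{Eq:Cauchy},
\[
[\D Q_{1,1}]_2\le C\bigl(\delta^{-3}+(\eta\theta)^{-1/2}\delta^{-2}\bigr).
\]
Apply $\D$ to \eqref{Eq:Duhamel}, using $\partial\log X'/\partial\log
X=(1-t'y)/(1-ty)$. With $\delta'=\theta'+\eta$ we get
\[
[\D F_{1,1}]_2\le\frac C\delta\int_0^\infty
\bigl(\delta'^{-2}+(\eta\theta')^{-1/2}\delta'^{-1}\bigr)d\theta'
\le\frac{C}{\eta\delta}.
\]

Let now $\chi\ge1$. The linear terms of $Q_{e,s}$ involve series with
the value $\chi-1$ in place of $\chi$. In the quadratic terms the two
values are nonnegative and add up to $\chi-1$. On the diagonal a
summand of the first sum is at most $\D_1^2F_{e,s-1}$, because
$(X_jX_i^k-X_iX_j^k)/(X_i-X_j)$ becomes $(k-1)X^k$. So \eqref{Eq:IndD}
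and \eqref{Eq:Cauchy} give, after increasing $l$,
\[
[Q_{e,s}]_l\le C\eta^{-3(\chi-1)}
\bigl((\eta\delta)^{-2}+(\eta\theta)^{-1/2}(\eta\delta)^{-3/2}\bigr).
\]
The integral of the last bracket over $\theta>0$ is $3\eta^{-3}$. Now
\eqref{Eq:Duhamel} implies \eqref{Eq:IndF}, and \eqref{Eq:IndD} follows
from it by \eqref{Eq:Cauchy}. The lemma is \eqref{Eq:IndF} at $t=1$.
\end{proof}

\subsection{Scaling limit and M\"obius graphs}

From now on put
\begin{equation}\label{Eq:Scale}
t=1,\qquad X_i=\exp(-1-\eps^2x_i),\qquad x_i=\zeta_i^2/2,\qquad\re x_i>0,
\end{equation}
with $\re\zeta_i>0$, and let $\nabla_i\bydef\partial/\partial x_i$. Then
$\D_i=-\eps^{-2}\nabla_i$ and $y_i=1-\eps\zeta_i+O(\eps^2)$. Denote
\[
G_{0,2}\bydef-\log(\zeta_1+\zeta_2),\qquad G_{1,1}\bydef-\tfrac b2\log\zeta_1 .
\]

\begin{proposition}\label{Pp:Limit}
For $\chi\ge1$ the limit $G_{e,s}\bydef\lim_{\eps\to0}\eps^{3\chi}F^1_{e,s}$
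exists. On positive $\zeta_i$ these functions are the only solutions of
the recursion
\begin{equation}\label{Eq:Airy}
\begin{aligned}
-\sum_i\frac{\partial G_{e,s}}{\partial\zeta_i}={}&
\sum_{i<j}\frac{\nabla_iG_{e,s-1}(\zeta_{\widehat\jmath})
-\nabla_jG_{e,s-1}(\zeta_{\widehat\imath})}{x_i-x_j}\\
&+\frac\alpha2\sum_i(\nabla_1\nabla_2G_{e-2,s+1})(\zeta_i,\zeta_i,\zeta_{\widehat\imath})
+\frac b2\sum_i\nabla_i^2G_{e-1,s}\\
&+\frac12\sum_i{\sum}'\,\nabla_iG_{e',|I|+1}(\zeta_i,\zeta_I)\,
\nabla_iG_{e'',|J|+1}(\zeta_i,\zeta_J)
\end{aligned}
\end{equation}
that tend to $0$ as $\min\zeta_i\to\infty$.
\end{proposition}

\begin{proof}
Uniqueness follows by induction on $\chi$: the difference of two
solutions is constant in the direction $(1,\dots,1)$ and tends to $0$.

Existence is also proved by induction. By \eqref{Eq:Duhamel},
$F^1_{1,1}=-\frac b2\log(1-ty)$. Together with \eqref{Eq:Unstable} this
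shows that for $\chi=0$ the derivatives $\nabla_iF^1_{e,s}$ converge to
$\nabla_iG_{e,s}$ locally uniformly.

Let $\chi\ge1$ and $\re x_i\ge a>0$ for all $i$. The weight in Lemma
\ref{Lm:Tight} is at least $1$, and the point in that lemma is
$X=\exp(-1-l^2\eta^2/2+O(\eta^3))$. Taking $\eta=\eps\sqrt a/l$ we get
\begin{equation}\label{Eq:Decay}
|\eps^{3\chi}F^1_{e,s}|\le Ca^{-3\chi/2}
\end{equation}
for small $\eps$. By Montel's theorem every sequence $\eps\to0$ has a
subsequence along which these functions converge locally uniformly,
with all derivatives. For $\phi=1$ an $m$-fold iterated integral is
proportional to $t^m$, and $m=n+\chi$. So at $t=1$ equation
\eqref{Eq:Sym} reads
\[
\Bigl(\chi+\sum_i(1-y_i)\D_i\Bigr)F^1_{e,s}=Q_{e,s}.
\]
Multiply it by $\eps^{3\chi+1}$ and pass to the limit; this gives
\eqref{Eq:Airy}. The decay follows from \eqref{Eq:Decay}. By uniqueness
all subsequences have the same limit.
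\end{proof}

Denote by $K_{e,s}$ the left-hand side of \eqref{Eq:Kon}.

\begin{proposition}\label{Pp:Graphs}
If $\alpha=2$ and $\chi\ge1$ then $G_{e,s}=K_{e,s}$.
\end{proposition}

\begin{proof}
We use the real symmetric version of the matrix Airy function of
\cite{Kon} (cf.\ \cite{Des}). Let $\mathbf x$ be a positive definite
real symmetric $N\times N$ matrix with the eigenvalues
$x_i=\zeta_i^2/2$. Let $A(\mathbf x)$ be the Laplace expansion, as
$\hbar\to0$, of the integral
\[
\int\exp\Bigl(\frac1{2\hbar}\tr\bigl(\mathbf xY-Y^3/6\bigr)\Bigr)dY
\]
over real symmetric matrices near the nondegenerate maximum
$Y=\sqrt{2\mathbf x}$.

Take $\mathbf x$ diagonal and write $Y=\zeta+T$, where
$\zeta=\operatorname{diag}(\zeta_i)$. The trace becomes
$\tr(\zeta^3/3-\zeta T^2/2-T^3/6)$. The Gaussian integral is
proportional to $\prod_{i\le j}(\zeta_i+\zeta_j)^{-1/2}$, and the
covariance is
\[
\langle T_{ij}T_{kl}\rangle=\frac{2\hbar}{\zeta_i+\zeta_j}
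(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl}).
\]
Connected Wick pairings are M\"obius graphs, and a graph $\Gamma$ with
$v$ vertices arises $6^vv!/\#\Aut\Gamma$ times (cf.\ \cite{MW}). A graph
of type $(e,s)$ has $2\chi$ vertices and $3\chi$ edges. Hence
\begin{equation}\label{Eq:Phi}
\Phi\bydef2\log A=\text{const}+\sum_{e,s}\frac{\hbar^\chi}{s!}
\sum_{i_1,\dots,i_s=1}^NK_{e,s}(\zeta_{i_1},\dots,\zeta_{i_s}),
\end{equation}
where $K_{0,1}=\zeta^3/3$, $K_{0,2}=G_{0,2}$ and $K_{1,1}=G_{1,1}$.

The derivative of the integrand along the identity matrix integrates
to zero, so an insertion of $\tr Y^2$ is equivalent to the factor
$2\tr\mathbf x$. In other words, $\Delta A=\frac12\hbar^{-2}(\tr\mathbf
x)A$, where $\Delta$ is the Laplacian in $\mathbf x$. Passing to the
eigenvalues we get
\[
\sum_i\nabla_i^2\Phi+\frac12\sum_i(\nabla_i\Phi)^2
+\sum_{i<j}\frac{\nabla_i\Phi-\nabla_j\Phi}{x_i-x_j}=\hbar^{-2}\sum_ix_i .
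\]
Substitute \eqref{Eq:Phi} here. In $\nabla_i^2\Phi$ the two derivatives
fall either on different arguments of $K_{e,s}$ or on the same one. The
first case gives the term of \eqref{Eq:Airy} with the coefficient
$\alpha/2=1$. One half of the second case completes $\sum_{i<j}$ to
$\frac12\sum_{i,j}$, and the other half gives the term with the
coefficient $b/2=1/2$. The products containing $\nabla K_{0,1}=\zeta$
give $\sum_i\partial K_{e,s}/\partial\zeta_i$.

For $\chi\ge1$ the coefficient of $\hbar^{\chi-1}$ thus has the form
\[
\sum_{s=1}^{\chi+2}\frac1{s!}\sum_{i_1,\dots,i_s}
f_s(\zeta_{i_1},\dots,\zeta_{i_s})=0,
\]
where the symmetric function $f_s$ is the difference of the two sides
of \eqref{Eq:Airy}, written for $K$. This holds for all $N$. Let the
eigenvalues take $s$ values with the multiplicities $N_1,\dots,N_s$. The
sum is then a polynomial in the $N_i$, and its coefficient of $N_1\cdots
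N_s$ is $f_s$. So $f_s=0$. Since $K_{e,s}\to0$ as $\min\zeta_i\to\infty$,
Proposition \ref{Pp:Limit} applies.
\end{proof}

\subsection{Explicit formulas}

Denote
\[
W_{g,e}(\zeta)\bydef\sum_{d_1,\dots,d_s\ge0}\;
\int_{\Mbar_{g,s}}C_{g,e}\,\psi_1^{d_1}\cdots\psi_s^{d_s}
\prod_{i=1}^s\frac{(2d_i-1)!!}{\zeta_i^{2d_i+1}},
\]
with $W_{0,e}=0$ for $e>0$.

\begin{theorem}\label{Th:Kon}
Let $\alpha\ge1$, $e+s\ge3$ and $\zeta_1,\dots,\zeta_s>0$. Then the
sequence $W_{g,e}(\zeta)$ is $e$-summable and
\[
\Sum_e\,W_{g,e}(\zeta)=G_{e,s}(\zeta).
\]
In particular, for $\alpha=2$ formula \eqref{Eq:Kon} holds.
\end{theorem}

\begin{proof}
Let $X_i$ be as in \eqref{Eq:Scale}. Let $\nu_\eps$ be the image of the
measure
\[
\eps^{3\chi}\sum_{\mu_1,\dots,\mu_s\ge1}X_1^{\mu_1}\cdots X_s^{\mu_s}\,\nu_{e,\mu}
\]
under the map $\xi\mapsto\eps\xi$. Apply Lemma \ref{Lm:Tight} with
$\eta=c\eps$, where $c=\min\zeta_i/(2l)$. By Proposition
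\ref{Pp:Measure}, for small $\eps$ it gives
\[
\int_{\Xi_e}\prod_i\exp(c\xi_i)\bigl(1+(c\xi_i)^{-1/2}\bigr)\,d\nu_\eps\le C .
\]
The integrand is at least $1$ and has compact sublevel sets in $\Xi_e$.
So the measures $\nu_\eps$ are bounded and tight, and along some
sequence $\eps\to0$ they converge weakly to a measure $\nu$ on $\Xi_e$.
The same estimate shows that $\int\exp(c|\xi|)\,d\nu<\infty$ and that the
integrals of all polynomials converge. In particular, by Proposition
\ref{Pp:Limit},
\begin{equation}\label{Eq:LimMass}
\nu(\Xi_e)=\lim\eps^{3\chi}F^1_{e,s}=G_{e,s}(\zeta).
\end{equation}

Now fix $g$. By Proposition \ref{Pp:Hodge} and the homogeneity of $l_g$,
\[
\int l_g\,d\nu_\eps=\eps^{3\chi+2g-e}\sum_{\mu_1,\dots,\mu_s\ge1}
P_{g,e}(\mu)\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}X_i^{\mu_i}.
\]
Here $P_{g,e}$ is a polynomial. Its monomials $\prod\mu_i^{d_i}$ satisfy
$\sum d_i\le3g-3+s-(2g-e)$, that is,
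\[
\sum_i(2d_i+1)\le3\chi+2g-e .
\]
In the case of equality the coefficient is $\int
C_{g,e}\prod\psi_i^{d_i}$. Moreover,
\begin{equation}\label{Eq:Tree}
\sum_{k\ge1}\frac{k^{k+d}}{k!}X^k=\Bigl(\frac y{1-y}\frac d{dy}\Bigr)^{d+1}y
\sim\frac{(2d-1)!!}{(\eps\zeta)^{2d+1}} .
\end{equation}
Therefore $\int l_g\,d\nu=W_{g,e}(\zeta)$ for every $g$. The theorem
follows from Lemma \ref{Lm:Sum}, equation \eqref{Eq:LimMass} and
Proposition \ref{Pp:Graphs}.
\end{proof}

\begin{example}
Take the projective plane with two faces, $(e,s)=(1,2)$. Faber's
formula for $\lambda_g\lambda_{g-1}$-integrals (see \cite{LX}) gives, for
$g\ge1$,
\[
W_{g,1}=\frac{b\,B_{2g}}{2^{2g}g}\cdot\frac1{\zeta_1\zeta_2}\cdot
\frac{\zeta_1^{-2g-2}-\zeta_2^{-2g-2}}{\zeta_1^{-2}-\zeta_2^{-2}} .
\]
On the other hand,
\[
\sum_{g\ge1}\frac{B_{2g}}{2^{2g}g}\frac{(x/\zeta)^{2g}}{(2g)!}
=2\log\frac{\sinh(x/4\zeta)}{x/4\zeta}\sim\frac x{2\zeta}
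\qquad(x\to+\infty).
\]
Integrating in $x$ we obtain
\[
\Sum_1W_{g,1}=\frac b2\cdot
\frac{\zeta_1^2+\zeta_1\zeta_2+\zeta_2^2}{\zeta_1^2\zeta_2^2(\zeta_1+\zeta_2)} .
\]
The pole at $\zeta_1+\zeta_2=0$ is absent from every $W_{g,1}$; the
summation creates it. At $\zeta_1=\zeta_2=\zeta$ the value is
$3b/(4\zeta^3)$, in agreement with \eqref{Eq:Airy}.
\end{example}

\begin{corollary}\label{Cr:NoPoly}
Let $\alpha=2$, let $e$ be odd and $e+s\ge3$. Then $\Sum_eP_{g,e}(\mu)$ is
not a polynomial in $\mu$. So it is not a finite sum of integrals
$\int_{\Mbar_{g,s}}\gamma_g/\prod(1-\mu_i\psi_i)$ with $2g-2+s>0$ and
classes $\gamma_g$ independent of $\mu$.
\end{corollary}

\begin{proof}
M\"obius graphs of type $(e,s)$ exist, so $K_{e,s}>0$ and $F^1_{e,s}$ has
the exact order $\eps^{-3\chi}$. Suppose $\Sum_eP_{g,e}$ is a polynomial
of degree $d$. By \eqref{Eq:MassHodge} and \eqref{Eq:Tree} the order is
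then $\eps^{-2d-s}$ for generic $\zeta$. But $3\chi-s$ is odd.
\end{proof}

\begin{remark}
The integrals in \eqref{Eq:ELSV} and \eqref{Eq:Kon} are taken over
moduli spaces of complex curves of all genera, and the proofs go
through the cut-and-join equation. We have not found a direct geometric
relation between the classes $C_{g,e}$ and the moduli space of Klein
surfaces of Euler genus $e$. Products of two total Hodge classes also
define the refined Gromov--Witten invariants of \cite{BS}. It is natural
to ask whether inserting $C_{g,e}$ and applying $\Sum_e$ turns other
ELSV-type formulas into formulas for the weighted $b$-Hurwitz numbers of
\cite{CD}; we do not know this.
\end{remark}

\end{document}
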